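\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ls}{L^2_{\sigma}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{On the stability of ground states in nonlinear Schr\"odinger equations below the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove asymptotic stability of ground states of the nonlinear Schr\"odinger equation for nonlinearities of either sign and of size $|u|^{1+\alpha}$ near zero. In dimensions $N=3,4$ we cover the whole short range regime $\alpha>2/N$. In dimension three we also cover the long range power $\alpha=2/3$, at which the radiation acquires a logarithmic phase. In dimension five we reach $\alpha>1/2$. If the potential has one eigenvalue and zero energy is regular, every small localized solution splits into a single periodic solution and radiation. Ground states of any size, and moving solitary waves, are included under the usual spectral hypothesis that excludes internal modes. The proof uses a conformal vector field adapted to the linearized operator and a second order chain rule for nonlinearities which are not twice differentiable.
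\end{abstract}

\section{Introduction}
This paper concerns the large time dynamics near ground states of
\begin{equation}\label{u}
i\partial_tu=[-\Delta+V(x)]u+g(u),\qquad u(0)=u_0,\qquad x\in\R^N,\quad N=3,4,5.
\end{equation}
The potential $V$ is a real Schwartz function. The function $g:\R\to\R$ is odd, is $C^4$ away from zero, and obeys
\begin{equation}\label{gest}
|g^{(j)}(s)|\le C(s^{1+\alpha_1-j}+s^{1+\alpha_2-j}),\qquad s>0,\quad 0\le j\le4.
\end{equation}
It is extended to $\C$ by $g(e^{i\theta}s)=e^{i\theta}g(s)$. We assume $\alpha_1\le\alpha_2<\frac4{N-2}$ and
\begin{equation}\label{range}
\alpha_1\ge\tfrac23\ \ (N=3),\qquad \alpha_1>\tfrac12\ \ (N=4),\qquad \alpha_1>\max\{\tfrac12,\tfrac{4+\alpha_2}{10}\}\ \ (N=5).
\end{equation}
No sign condition is imposed. For a pure power the last condition reads $\alpha_1>1/2$.

We will show that a solution starting near a linearly stable ground state without internal modes has the form
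$$u(t)=e^{i(\omega_+t+\theta_+)}\psi_++\text{radiation}+o(1),\qquad t\to\infty,$$
where $\psi_+$ is a nearby ground state. The radiation decays at the rate of a free wave. It is asymptotically free if $\alpha_1>2/N$, and it carries an explicit logarithmic phase for the critical power $|u|^{2/3}u$ in $\R^3$. The zero solution may play the role of the initial ground state, and then the result describes all small localized solutions. The precise statements are in Section \ref{se:main}.

The asymptotic stability of small ground states goes back to Soffer and Weinstein \cite{sw}, see also \cite{pw,gnt}, and that of large solitary waves to Buslaev and Perelman \cite{bp} and Cuccagna \cite{cu}. We refer to \cite{cm} for a survey. These results need nonlinearities that are weak near zero. Kirr, M\i zrak and Zarnescu \cite{kz,km3,km} lowered the admissible power down to the Strauss exponent
$$\alpha_1>\alpha_0(N)=\frac{2-N+\sqrt{N^2+12N+4}}{2N},\qquad \alpha_0(3)=1,\quad\alpha_0(4)\approx0.78,\quad\alpha_0(5)\approx0.64.$$
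In dimensions four and five, \cite{km} shows that small solutions approach the manifold of ground states in this range, and that they approach one periodic orbit if $\alpha_1>4/N$. The natural threshold, however, is $2/N$, at and below which the nonlinearity has long range \cite{st,ba}. Without bound states this threshold has long been reached for $N\le3$ \cite{cw,gov,hn}; see \cite{cn} for the difficulties that arise when $N\ge4$. Near a soliton, critical long range nonlinearities have been treated on the line \cite{ch,cg}.

Our main contribution is to close the interval between $2/N$ and $\alpha_0(N)$ in dimensions three and four, and to include its lower endpoint in dimension three. We know of no earlier result on scattering to a ground state below the Strauss exponent, or on modified scattering to a ground state, in these dimensions. The data are taken in $H^2\cap L^2(\la x\ra^4dx)$, a smaller class than in \cite{km}. Some strengthening of the localization is unavoidable, see Remark \ref{rmk:sharp}. We do not treat $\alpha_1=1/2$ for $N=4$, or $2/5\le\alpha_1\le1/2$ for $N=5$.

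The $L^{p'}\to L^p$ estimates of \cite{km} stop at $\alpha_0(N)$. To go further we propagate $J^2$, where $J=x+2it\nabla$. There are three obstacles.

First, the commutator of $J^2$ with the linearized operator is of size $t^2$. Cuccagna, Georgiev and Visciglia \cite{cgv} dealt with a scalar potential by building it into the vector field. We do this for the matrix linearization, restricted to its positive spectral subspace, and the commutator becomes a localized operator of size $t$.

Second, $D^2g$ is unbounded near zero, and the solution may vanish where the radiation meets the tail of the ground state. We nevertheless differentiate the nonlinear remainder twice, by a weighted inequality of the type introduced by Lions and Villani \cite{lv}. Related composition estimates are in \cite{bm,pt}.

Third, the manifold of ground states is only $C^1$ at zero, where the usual modulation equations are singular. We freeze the amplitude at the end of the time interval, in the spirit of \cite{bp}, and we modulate only the phase, by a rule that stays regular as the amplitude tends to zero.

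\bigskip
\noindent{\bf Notations:} $H=-\Delta+V$, $\la x\ra=(1+|x|^2)^{1/2}$, and $\la f,h\ra=\int\bar fh$. The norm of $L^p$ is $\|\cdot\|_p$, and the Fourier transform $\mathcal Ff=\hat f$ is unitary.

$H^j_m$ has the norm $\|\la x\ra^mf\|_{H^j}$, $L^2_m=H^0_m$, and $\Sigma=H^2\cap L^2_2$. We fix $\sigma=N$ and write $\|f\|_\loc=\|f\|_{L^2_{-\sigma}}$.

$M=e^{i|x|^2/4t}$, so that $J^2=-4t^2M\Delta M^{-1}$.

$\vec r=(r,\bar r)^T$, $\sigma_3={\rm diag}(1,-1)$ and $\Pi={\rm diag}(1,0)$. The components of a vector $f$ are $f_1,f_2$.

$Dg$ is the differential of $g$ on $\C=\R^2$, and $F_2(\psi,r)=g(\psi+r)-g(\psi)-Dg|_\psi[r]$.

\section{The Center Manifold}\label{se:cm}
A ground state is a positive $H^1$ solution of
\begin{equation}\label{ev}
(H+\omega)\psi+g(\psi)=0,\qquad\omega>0.
\end{equation}
It is continuous, it decays exponentially, and $e^{i\omega t}\psi$ solves \eqref{u}. We also allow $\psi=0$. Put
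$$L_+=H+\omega+g'(\psi),\qquad L_-=H+\omega+g(\psi)/\psi,$$
with $L_\pm=H+\omega$ if $\psi=0$. The linearized equation is $i\partial_t\vec r=\Hh\vec r$, where
$$\Hh=\Hh_0+\Vv,\qquad\Hh_0=\sigma_3(-\Delta+\omega),\qquad
\Vv=\begin{pmatrix}V+V_+&V_-\\-V_-&-V-V_+\end{pmatrix},$$
and $V_\pm=\frac12(g'(\psi)\pm g(\psi)/\psi)$. Let $R(z)=(\Hh-z)^{-1}$ and $R_0(z)=(\Hh_0-z)^{-1}$. We perturb a state $\psi_*$ with the following properties.

\bigskip
\noindent{\bf (H1)} $\psi_*=a_0\psi_0$ with $a_0\ge0$, $\psi_0>0$, $\|\psi_0\|_2=1$. Either $\psi_*$ is a ground state of frequency $\omega_0>0$, or $a_0=0$ and $H\psi_0=-\omega_0\psi_0$ with $\omega_0>0$.

\medskip
\noindent{\bf (H2)} For $(\psi,\omega)=(\psi_*,\omega_0)$:
\begin{itemize}
\item[(i)] the spectrum of $\Hh$ is contained in $\{0\}\cup\{z\in\R:|z|\ge\omega_0\}$, and for each $\delta>0$ the norm of $R(z):\Ls\to L^2_{-\sigma}$ is bounded off this set, uniformly for $|z|\ge\delta$;
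\item[(ii)] the eigenvalue $0$ has algebraic multiplicity two.
\end{itemize}

\noindent Part (i) is the resolvent form of the hypothesis of \cite{bp,cu}: there are no nonzero eigenvalues and no resonances at $\pm\omega_0$. See \cite{cpv,es} for the limiting absorption principle that links the two forms.

\begin{remark}\label{rmk:zero}
Suppose, as in \cite{km}, that $H$ has exactly one negative eigenvalue $-\omega_0$, and that zero is neither an eigenvalue nor a resonance. Then (H1) and (H2) hold with $\psi_*=0$. Indeed $\Hh=\sigma_3(H+\omega_0)$, and $(H-z)^{-1}:\Ls\to L^2_{-\sigma}$ is uniformly bounded for $z\notin[0,\infty)$ outside any neighborhood of $-\omega_0$ \cite{ag,mu}.
\end{remark}

\begin{proposition}\label{pr:cm}
Assume (H1) and (H2). For $a$ in a neighborhood $I$ of $a_0$ in $[0,\infty)$ there are real solutions $(\psi_a,\omega(a))$ of \eqref{ev}, equal to $(\psi_*,\omega_0)$ at $a_0$, with $\la\psi_0,\psi_a\ra=a$. The functions $\xi_1=\partial_a\psi_a$ and $\xi_2=\psi_a/a$ are continuous from $I$ to every $H^2_m$, and both equal $\psi_0$ at $a=0$ if $a_0=0$. The functions $\omega$ and $\beta=a\omega'(a)$ are continuous, and
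\begin{gather}
L_-\xi_2=0,\qquad L_+\xi_1=-\beta\xi_2,\qquad|\beta|\lesssim a^{\alpha_1},\qquad\la\xi_1,\xi_2\ra\ge\tfrac12,\label{jordan}\\
0<\xi_2\lesssim e^{-c|x|},\qquad|\nabla\psi_a|+|\nabla^2\psi_a|\lesssim\psi_a.\label{harnack}
\end{gather}
\end{proposition}
\textbf{Proof:} We work with real continuous functions, normed by $\|e^{c|x|}\phi\|_\infty$ with $c$ small. We seek $\psi_a=a\phi$ with $\la\psi_0,\phi\ra=1$ and
$$\phi+(-\Delta+\omega)^{-1}[V\phi+a^{-1}g(a\phi)]=0.$$
The left side and its derivative in $(\phi,\omega)$ are continuous up to $a=0$. For $a>0$ its derivative in $a$ is $O(a^{\alpha_1-1})$. At $(a_0,\psi_0,\omega_0)$ the derivative in $(\phi,\omega)$ is Fredholm of index zero. A nonzero element of its kernel gives $0\ne\dot\phi\perp\psi_0$ with $L_+\dot\phi\in\R\psi_0$. Since $L_-\psi_0=0$ and $\psi_0>0$, the kernel of $L_-$ is spanned by $\psi_0$. Hence $\dot\phi=L_-\chi$ for a real $\chi$. Then $i\psi_0,\dot\phi,i\chi$ give three independent generalized null vectors of $\Hh$, against (H2)(ii).

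The implicit function theorem now yields $\phi,\omega$, with derivatives $O(a^{\alpha_1-1})$. Elliptic regularity gives continuity in $H^2_m$. Differentiating \eqref{ev} gives the identity for $\xi_1$, and $\la\xi_1,\xi_2\ra=1$ at $a_0$. Zero remains the lowest eigenvalue of $L_-$ for $a$ near $a_0$, so $\phi>0$. Harnack's inequality and the interior gradient estimate for $L_-\phi=0$ give $|\nabla\phi|\lesssim\phi$. The potential in $L_-$ is therefore Lipschitz, and Schauder's estimate gives $|\nabla^2\phi|\lesssim\phi$. $\Box$

\medskip
By Lemma \ref{lm:K}, the linearization at $\psi_a$ has spectral projections $P_-,P_0,P_+$ for $(-\infty,-\omega]$, $\{0\}$ and $[\omega,\infty)$, and $K=P_+-\Pi$ is localized and smoothing. With $f=P_+\vec r$ one has
\begin{equation}\label{split}
r=b_1\xi_1+ib_2\xi_2+f_1+\bar f_2,\qquad b_1=\frac{\re\la\xi_2,r\ra}{\la\xi_1,\xi_2\ra},\quad b_2=\frac{\im\la\xi_1,r\ra}{\la\xi_1,\xi_2\ra}.
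\end{equation}
The vector field that replaces $J^2$ is
\begin{equation}\label{Gamma}
\Gamma(t)=X+4t^2(\Hh-\omega),\qquad X=|x|^2+2it(2x\cdot\nabla+N).
\end{equation}
For comparison, $J^2=X-4t^2\Delta$.

\section{Main Results}\label{se:main}
\begin{theorem}\label{mt}
Assume \eqref{gest}, \eqref{range}, (H1) and (H2). Let $q=\infty$ if $N=3$. Fix $2<q<\infty$ if $N=4$, and $2<q<10$ if $N=5$. There are $\eps_0,C>0$ such that, whenever
$$\eps=\|u_0-\psi_*\|_\Sigma\le\eps_0,$$
the solution of \eqref{u} exists for all $t\ge0$ and has the form
$$u(t)=e^{i\theta(t)}\psi_{a_+}+\tilde r(t).$$
Here $a_+$ is a constant with $|a_+-a_0|\le C\eps$, the function $\theta(t)-\omega(a_+)t$ has a finite limit as $t\to\infty$, and
\begin{equation}\label{decay}
\|\tilde r(t)\|_s\le C\eps(1+t)^{-N(\frac12-\frac1s)},\qquad2\le s\le q.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $\alpha_1>2/N$, there is $u_+\in H^1$ with $\|\tilde r(t)-e^{it\Delta}u_+\|_{H^1}\to0$;
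\item[(ii)] if $N=3$ and $g(s)=\lambda s^{5/3}+O(s^{5/3+\delta})$ as $s\downarrow0$ for some $\delta>0$, there is $\hat u_+\in L^2\cap L^\infty$ with
$$\Big\|\tilde r(t)-e^{it\Delta}\mathcal F^{-1}\Big[e^{-\frac i2\lambda|\hat u_+|^{2/3}\log t}\,\hat u_+\Big]\Big\|_2\to0.$$
\end{itemize}
\end{theorem}

Negative times are covered by complex conjugation. By Remark \ref{rmk:zero}, the theorem contains a statement with no assumption on a linearized operator.

\begin{corollary}\label{cor}
Assume \eqref{gest} and \eqref{range}. Let $H$ have exactly one negative eigenvalue, and let zero be neither an eigenvalue nor a resonance. Then every solution with $\|u_0\|_\Sigma$ small satisfies the conclusions of Theorem \ref{mt}, with $a_0=0$. In particular it converges in $L^s$, $2<s\le q$, to one periodic solution $e^{i(\omega_+t+\theta_+)}\psi_{a_+}$, which may be zero.
\end{corollary}

When $V=0$, translations and Galilean boosts enlarge the generalized kernel. The result persists for moving solitary waves.

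\begin{theorem}\label{th:mov}
Let $V=0$ and let $\psi_*$ be a radial ground state. Assume \eqref{gest}, \eqref{range} and (H2), with multiplicity $2N+2$ in (H2)(ii). If $\eps=\|u_0-\psi_*\|_\Sigma$ is small, the conclusions of Theorem \ref{mt} hold for a Galilean transform of $u$ with velocity $O(\eps)$, and with $\psi_{a_+}$ replaced by $\psi_{a_+}(\cdot-\zeta(t))$. The function $\zeta(t)$ has a limit as $t\to\infty$.
\end{theorem}

\begin{remark}\label{rmk:sharp}
Part (ii) shows that the strict inequality in (i) is needed for $N=3$. For $N=4$, even convergence to a ground state fails in Corollary \ref{cor} when $\alpha_1<1/2$. To see this, let $V$ be even and $g=-|u|^\alpha u$. Take $u_0=A\varrho^{-2/\alpha}\phi(x/\varrho)$ with $0\ne\phi\in C_c^\infty(\R^N\setminus\{0\})$ odd and $A$ large. For large $\varrho$ the energy is negative, so $\|u(t)\|_{\alpha+2}$ is bounded below. Since $u(t)$ is odd, it cannot approach a ground state or zero in $L^{\alpha+2}$. On the other hand $\|u_0\|_\Sigma\to0$ as $\varrho\to\infty$ if $\alpha<4/(N+4)$. The same data tend to zero in the space $H^1\cap L^{(\alpha+2)/(\alpha+1)}$ of \cite{km} as soon as $\alpha<\alpha_0(N)$. This is the familiar scaling obstruction, see for instance \cite[Remark 1.9]{bfgv}.
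\end{remark}

We turn to the proofs. They use the linear estimates of Section \ref{se:lin}.

\medskip
\textbf{Proof of Theorem \ref{mt}} The problem is locally well posed in $H^2$, mass and energy are conserved, and the solution continues as long as its $H^1$ norm is bounded \cite[Chapters 4 and 5]{caz}. It stays in $C(\Sigma)$ because $\frac d{dt}\|\la x\ra^2u\|_2\lesssim\|u\|_\Sigma$. We translate time so that $u(t_0)=u_0$, where $t_0\ge1$ is a large constant chosen below. We may assume $\eps>0$.

Replacing $\alpha_1$ by $\min\{\alpha_1,1\}$ and $\alpha_2$ by $\max\{\alpha_2,1\}$ preserves the hypotheses. After this replacement write $\alpha=\alpha_1$ and $\mu(s)=s^\alpha+s^{\alpha_2}$. Put
$$\nu=N\Big(\frac12-\frac1q\Big),\qquad\frac1p=\frac12+\frac{\alpha_2}q,\qquad\frac1l=1-\frac{N\alpha_2}{2q},\qquad d=\frac{N\alpha}2-\frac{N\alpha_2}q.$$
If $N=3$, set $\kappa=2/9$; here $\nu=3/2$, $p=2$, $l=1$ and $d\ge1$. If $N=4,5$, set $\kappa=0$. In that case, by \eqref{range}, we can increase $q$ until $1.9\le\nu<2$, $\alpha\nu\ge1$, $q\ge N\alpha_2$ and $dl>1$. In all cases $\alpha\nu\ge1$, the pair $(l',p')$ is admissible, and
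\begin{equation}\label{ints}
\|\tau^{\kappa-d}\|_{L^l(1,t)}+\|\tau^{1+\kappa-\nu}\|_{L^2(1,t)}+\|\tau^{1.21-\nu}\|_{L^2(1,t)}\lesssim t^\kappa.
\end{equation}
Source terms on $[t_0,t]$ will be measured in
$$Y(t)=L^2([t_0,t];L^{\frac{2N}{N+2}})+L^l([t_0,t];L^p).$$

Let $\eta=C_1\eps$, with $C_1\ge1$ to be chosen, and $\rho(t)=\eta t^{-\nu}$. For each final time $T$ we decompose $u$ on $[t_0,T]$ as follows. Let $\xi_1^*$ be the value of $\xi_1$ at $a_0$, and set
$$\theta(T)=\arg\la\xi_1^*,u(T)\ra,\qquad a=\re\la\psi_0,e^{-i\theta(T)}u(T)\ra.$$
If $a_0=0$ this gives $a=|\la\psi_0,u(T)\ra|$, and $\theta(T)$ is arbitrary when $a=0$. We keep $a$, $\psi=\psi_a$, $\omega$ and $\beta$ fixed on $[t_0,T]$ and write
$$u=e^{i\theta(t)}(\psi+r),\qquad w=M^{-1}r.$$
The phase solves, backward from $T$, the scalar equation
\begin{equation}\label{theta}
\dot\theta=\omega+\gamma,\qquad\gamma=\frac{\beta ab_1}{a^2+\rho^2},
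\end{equation}
where $b_1$ is computed from $r=e^{-i\theta}u-\psi$ by \eqref{split}. The right side is smooth and periodic in $\theta$ and continuous in $(t,a)$. The remainder satisfies
\begin{equation}\label{r}
i\partial_tr=L_+\re r+iL_-\im r+\gamma(\psi+r)+F_2(\psi,r).
\end{equation}

Let $\Mm(T)$ be the least number such that, for all $t\in[t_0,T]$, one can write $\Delta w=\phi_1+\phi_2$ with
\begin{equation}\label{boot}
t^{-\kappa}\|r\|_2,\quad t^\nu\|r\|_q,\quad t^{2-\kappa}\|\phi_1\|_2,\quad t^\nu\|\phi_2\|_{\Ls}\ \le\ \Mm(T).
\end{equation}
At each time these conditions define a norm of $r$, continuous on $\Sigma$ and invariant under constant phases. Thus $\Mm$ is continuous while $a\in I$ and $u(T)$ is near the orbit of $\psi_*$ in $L^q$. This includes times at which $a=0$, when the choice of $\theta(T)$ does not affect $\Mm$. Also $\Mm(t_0)\le C\eps$.

\begin{lemma}\label{lm}
There are $t_0$ and $C$, independent of $T$ and $C_1$, such that for small $\eta$ the bound $\Mm(T)\le\eta$ implies
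$$|a-a_0|\le C\eta,\qquad\Mm(T)\le C\eps',\qquad\text{where }\eps'=\eps+o(1)\eta.$$
Here $o(1)\to0$ as $\eta\to0$, uniformly in $T$.
\end{lemma}

Granting the lemma, take $C_1$ large and then $\eps_0$ small. By continuity $\Mm(T)\le\eta$ as long as the solution exists. The bounds in $L^2\cap L^q$ and the conservation of energy bound $u$ in $H^1$, so $u$ is global. Along a sequence $T_n\to\infty$ the amplitudes converge to some $a_+$, and the functions $e^{i\theta}$ converge locally uniformly. In the limit we have a decomposition on $[t_0,\infty)$ that satisfies \eqref{theta}, and \eqref{boot} with bound $\eta$. We shall draw the conclusions of the theorem from it after proving the lemma.

The lemma depends on the following chain rule.

\begin{lemma}\label{lm:chain}
Let $1<p\le2$, $t\ge1$, $\varphi=M^{-1}\psi_a$, and let $w\in H^2$ with $\mu(|w|)\nabla w\in L^p$. If $\chi$ is Lipschitz with $0\le\chi\le1$ and $|\nabla\chi|\le1$, then
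\begin{align*}
\|\chi\Delta F_2(\varphi,w)\|_p\lesssim{}&\big\|\mu(|w|)(\chi|\nabla^2w|+|\nabla\chi||\nabla w|)\big\|_p+\|\mathcal E\|_{L^p({\rm supp}\chi)},\\
\mathcal E={}&\la x\ra^2\min\{|w|,\psi_a\}^\alpha(|\nabla w|+|w|+|w|^{\alpha_2}).
\end{align*}
\end{lemma}

\textbf{Proof of Lemma \ref{lm:chain}} By approximation we may take $\chi$ compactly supported. We first prove an inequality on the line. For $\vartheta>1/2$, $v\in H^2_\loc(\R;\C)$ and a compactly supported Lipschitz weight $\chi\ge0$,
\begin{equation}\label{LV}
\big\|\chi|v|^{\vartheta-1}|v'|^2\big\|_p\lesssim\big\||v|^\vartheta(\chi|v''|+|\chi'||v'|)\big\|_p.
\end{equation}
The left integrand is taken to be zero where $v=0$. Put $n=p(\vartheta-1)>-1$ and $v_\delta=(|v|^2+\delta^2)^{1/2}$. Then
\begin{align*}
\big[\chi^pv_\delta^n|v'|^{2p-2}\re(\bar vv')\big]'\ge{}&\min\{1,1+n\}\,\chi^pv_\delta^n|v'|^{2p}\\
&-C\big(\chi^pv_\delta^n|v'|^{2p}\big)^{1-\frac1p}v_\delta^\vartheta(\chi|v''|+|\chi'||v'|).
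\end{align*}
Integration, H\"older's inequality and the limit $\delta\to0$ give \eqref{LV}.

Now let primes denote derivatives in one coordinate direction, and let $U=\varphi+w$. If $\psi_a=0$, the lemma follows directly from \eqref{LV}. Otherwise $|\varphi'|\lesssim\la x\ra|\varphi|$ and $|\varphi''|\lesssim\la x\ra^2|\varphi|$ by \eqref{harnack}. Where $U\ne0$,
\begin{align*}
F_2''={}&(Dg|_U-Dg|_\varphi)[w'']+(Dg|_U-Dg|_\varphi-D^2g|_\varphi[w])[\varphi'']\\
&+D^2g|_U[U',U']-D^2g|_\varphi[\varphi',\varphi'+2w']-D^3g|_\varphi[w,\varphi',\varphi'].
\end{align*}
We claim that
\begin{equation}\label{point}
|F_2''|\lesssim\mu(|w|)\Big(|w''|+\frac{|w'|^2}{|w|}\Big)+{\bf1}_{|U|\le|\varphi|/2}\,|U|^{\alpha-1}|U'|^2+\mathcal E.
\end{equation}
If $|w|\le|\varphi|/2$, the second line of the formula equals
$$D^2g|_U[w',w']+2(D^2g|_U-D^2g|_\varphi)[\varphi',w']+(D^2g|_U-D^2g|_\varphi-D^3g|_\varphi[w])[\varphi',\varphi'].$$
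Taylor's formula and \eqref{gest} then bound $|F_2''|$ by
$$C|\varphi|^{\alpha-1}\big(|w||w''|+|w'|^2+\la x\ra|w||w'|+\la x\ra^2|w|^2\big),$$
and $|\varphi|^{\alpha-1}\le|w|^{\alpha-1}$. If $|w|>|\varphi|/2$, we estimate each term separately. The terms containing a derivative of $g$ at $\varphi$, and the term $Dg|_U[\varphi'']$, are $O(\mu(|w|)|w''|+\mathcal E)$. The term $Dg|_U[w'']$ is $O(\mu(|w|)|w''|)$. For $D^2g|_U[U',U']$, either $|U|\le|\varphi|/2$, which gives the middle term of \eqref{point}, or $|U|$ is comparable to $|w|$, which gives $O(\mu(|w|)|w'|^2/|w|+\mathcal E)$. This proves \eqref{point}.

The term $\mu(|w|)|w'|^2/|w|$ is bounded by \eqref{LV} with $\vartheta=\alpha$ and $\vartheta=\alpha_2$. For the middle term apply \eqref{LV} to $U$ with the weight $\chi\,\chi_0(|U|/|\varphi|)$, where $\chi_0$ is a cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. The resulting right side lives where $|U|\le3|\varphi|/4$. There $|w|$ is comparable to $|\varphi|$, and the integrand is at most a constant times
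$$|\varphi|^\alpha\Big(\chi|U''|+|\chi'||U'|+\chi\frac{|U'|^2}{|\varphi|}+\chi\la x\ra|U'|\Big)\lesssim|w|^\alpha\Big(\chi|w''|+|\chi'||w'|+\chi\frac{|w'|^2}{|w|}\Big)+\mathcal E.$$
These terms have already been estimated. We raise to the power $p$ and integrate in the other coordinates.

Finally, the zeros of $U$ produce no singular part. On almost every line $Dg|_U[U']$ is continuous and vanishes where $U$ does. Its derivative on $\{U\ne0\}$ is locally integrable on the line by \eqref{LV}. Hence it is absolutely continuous, with derivative zero almost everywhere on $\{U=0\}$. The remaining terms of $F_2''$ obey \eqref{point} on that set as well. $\Box$

\medskip
\textbf{Proof of Lemma \ref{lm}} We first collect consequences of \eqref{boot}. Since $\kappa-2\le-\nu$,
$$\|\nabla^2w\|_2+\|\nabla w\|_{\frac{2N}{N-2}}+\|\nabla w/|x|\|_2\lesssim\|\Delta w\|_2\lesssim\rho.$$
From \eqref{gest} and \eqref{harnack},
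\begin{equation}\label{F2}
|F_2|\lesssim\mu(|r|)|r|,\qquad|\nabla F_2|\lesssim\mu(|r|)(|r|+|\nabla r|).
\end{equation}
As $|\nabla r|\le|\nabla w|+|x||r|$ and $q\ge N\alpha_2$, H\"older's inequality gives, for a large fixed $m$,
\begin{equation}\label{local}
\|r\|_\loc+\|r\|_{H^1_{-m}}\lesssim\rho,\qquad\|F_2\|_{H^1_{-m}}\lesssim\rho^{1+\alpha}.
\end{equation}
Interpolation between $L^2$ and $L^q$, which is not needed for $N=3$, gives
\begin{equation}\label{mu}
\|\mu(|r|)\|_{q/\alpha_2}\lesssim\eta^\alpha t^{-d}.
\end{equation}
Pairing $e^{-i\theta(t_0)}u_0=\psi_a+r(t_0)$ with $\psi_0$ shows that $|a_0e^{-i\theta(t_0)}-a|\lesssim\eta$. In particular $|a-a_0|\lesssim\eta$.

\medskip
\textbf{$\bullet$ Discrete components:} We have $|b|\lesssim\rho$, where $b=(b_1,b_2)$. By \eqref{jordan} and \eqref{theta},
$$|\gamma|\lesssim\frac{a^{1+\alpha}\rho}{a^2+\rho^2}\le\rho^\alpha,\qquad|\beta b_1-a\gamma|=\frac{|\beta b_1|\rho^2}{a^2+\rho^2}\lesssim\rho^{1+\alpha}.$$
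Pairing \eqref{r} with $\xi_2$ and $\xi_1$ therefore yields
$$\dot b_1=O(\rho^{1+\alpha}),\qquad\dot b_2=\beta b_1-a\gamma+O(\rho^{1+\alpha})=O(\rho^{1+\alpha}).$$
By construction $\re\la\psi_0,r(T)\ra=\im\la\xi_1^*,r(T)\ra=0$. Since $\xi_2\to\psi_0$ and $\xi_1\to\xi_1^*$ in $\Ls$ as $a\to a_0$, we get $|b(T)|\le o(1)\rho(T)$. Integrating from $T$ and using $\rho^\alpha\le\eta^\alpha/t$,
\begin{equation}\label{b}
|b(t)|\le o(1)\rho(t).
\end{equation}
Taylor's formula in $a$, and in $\theta(t_0)$ if $a_0>0$, shows that $r(t_0)$ differs from an element of $\R\xi_1+i\R\xi_2$ by $O(\eps)+o(1)\eta$ in $\Sigma$. By \eqref{b} that element is also $O(\eps')$. Hence
\begin{equation}\label{init}
\|r(t_0)\|_\Sigma\lesssim\eps'.
\end{equation}

\textbf{$\bullet\ L^2$ Estimate:} Let $f=P_+\vec r$. Since $P_+\sigma_3\vec\psi=0$ and $P_+=\Pi+K$, equation \eqref{r} gives
\begin{equation}\label{f}
i\partial_tf=(\Hh+\gamma)f+F,\qquad F=\binom{F_2}0+K\big[\gamma(\sigma_3-1)\vec r+\sigma_3\vec F_2\big].
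\end{equation}
By \eqref{local} and Lemma \ref{lm:K}, the last term is $O(\rho^{1+\alpha})$ in every $H^2_{m'}$. By \eqref{F2} and \eqref{mu}, $\|F_2\|_p\lesssim\eta^{1+\alpha}t^{\kappa-d}$. Theorem \ref{th:str}, \eqref{ints} and \eqref{init} give
\begin{equation}\label{fL2}
\|f(t)\|_2\lesssim\eps't^\kappa,\qquad\|r(t)\|_2\lesssim\eps't^\kappa.
\end{equation}

\textbf{$\bullet$ Weighted Estimate:} The function $h=P_+\Gamma f$ belongs to $C([t_0,T];L^2)$ and solves, in the sense of distributions,
\begin{equation}\label{h}
i\partial_th=(\Hh+\gamma)h+P_+\Gamma F+P_+[i\partial_t-\Hh,\Gamma]f.
\end{equation}
By gauge invariance $J^2F_2(\psi,r)=-4t^2M\Delta F_2(\varphi,w)$, where $\varphi=M^{-1}\psi$. Consequently
$$\Gamma F=-4t^2M\binom{\Delta F_2(\varphi,w)}0+O_{\Ls}(t^2\rho^{1+\alpha}).$$
Let $L=t^{1/5}$. Let $\chi$ be equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge2L$, with $0\le\chi\le1$ and $|\nabla\chi|\le1/L$. We apply Lemma \ref{lm:chain} with $\chi$ and with $1-\chi$. Put $\alpha'=0.99\alpha$. From $\min\{|w|,\psi\}^\alpha\le|w|^{\alpha'}\psi^{\alpha-\alpha'}$ and \eqref{harnack} we get, for some $c>0$,
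$$\|e^{c|x|}\mathcal E\|_p\lesssim\rho^{1+\alpha'}.$$

On the ball $|x|\le2L$, the $L^{q/\alpha_2}$ norm of $\mu(|w|)$ is $O(L^{N\alpha_2/q}\rho^\alpha)$. Passing from $L^p$ to $L^{2N/(N+2)}$ on this ball costs a factor $L^{1-N\alpha_2/q}$. Thus
$$t^2\|\chi\Delta F_2(\varphi,w)\|_{\frac{2N}{N+2}}\lesssim t^2L\rho^{1+\alpha'}\le\eta^{1+\alpha'}t^{1.21-\nu}.$$

For the exterior we use
$$\big\||\nabla^2w|+|\nabla w|/|x|\big\|_{L^2(|x|\ge L)}\lesssim\|\phi_1\|_2+L^{-N/2}\|\phi_2\|_{\Ls}\lesssim\eta t^{\kappa-2}.$$
Indeed, $\phi_1+{\bf1}_{|x|>L/2}\phi_2$ is handled by the $L^2$ bound for $\nabla^2\Delta^{-1}$ and Hardy's inequality. The rest of $\phi_2$ contributes $O(\|\phi_2\|_1|x|^{-N})$ pointwise for $|x|\ge L$. With \eqref{mu} we obtain
$$t^2\|(1-\chi)\Delta F_2(\varphi,w)\|_p\lesssim\eta^{1+\alpha}t^{\kappa-d}+t^2e^{-cL}\rho^{1+\alpha'}\lesssim\eta^{1+\alpha'}t^{\kappa-d}.$$
By \eqref{ints}, $\|P_+\Gamma F\|_{Y(t)}\lesssim\eta^{1+\alpha'}t^\kappa$.

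The commutator in \eqref{h} is linear in $f$ and has no small coefficient. We apply Theorem \ref{th:ell}(ii) with $k=\Lambda/t$, where $\Lambda\ge1$ is a constant. This gives
\begin{equation}\label{floc}
\|f\|_\loc\le C_0t^{-\nu}\big(\Lambda^{\nu-2}\|h\|_2+\Lambda^\nu\|f\|_2\big).
\end{equation}
Let $S=\sup_{[t_0,T]}t^{-\kappa}\|h(t)\|_2$. Theorems \ref{th:str} and \ref{th:ell}(i), together with \eqref{ints}, \eqref{init}, \eqref{fL2} and \eqref{floc}, yield
$$S\le C(\Lambda,t_0)\eps'+C_0'\Lambda^{\nu-2}S,$$
where $C_0'$ depends neither on $\Lambda$ nor on $t_0$. Since $\nu<2$, we can fix $\Lambda$ with $C_0'\Lambda^{\nu-2}\le1/2$. We then fix $t_0$ so large that Theorem \ref{th:ell} applies for $t\ge t_0$, both with $k=\Lambda/t$ and with $k=t^{-1/2}$. It follows that $\|h\|_2\lesssim\eps't^\kappa$.

Now \eqref{split}, \eqref{b}, \eqref{floc} and Theorem \ref{th:ell}(iii) give a new splitting $\Delta w=\phi_1+\phi_2$, which we use from here on, with
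\begin{equation}\label{new}
\|\phi_1\|_2\lesssim\eps't^{\kappa-2},\qquad\|\phi_2\|_{\Ls}+\|r\|_\loc\lesssim\|f\|_\loc+\eps't^{-\nu}\lesssim\eps't^{\kappa-\nu}.
\end{equation}

\textbf{$\bullet\ L^q$ Estimate:} Let $S_k=k^2(k^2-\Delta)^{-1}$. Then $w-S_kw=-(k^2-\Delta)^{-1}\Delta w$. The operator $(k^2-\Delta)^{-1}$ maps $L^2$ to $L^q$ with norm $Ck^{\nu-2}$. Its kernel is $O(|x|^{2-N})$, so it maps $L^1\cap L^2$ to $L^q$ uniformly in $k$. Hence
\begin{equation}\label{Lq}
\|r\|_q\le\|S_kw\|_q+Ck^{\nu-2}\|\phi_1\|_2+C\|\phi_2\|_{\Ls}.
\end{equation}
For $N=4,5$ take $k=1/t$. Then $\|S_kw\|_q\lesssim t^{-\nu}\|r\|_2$, and the lemma follows from \eqref{fL2} and \eqref{new} because $\kappa=0$.

For $N=3$ we must remove the factor $t^\kappa$ from the pointwise and local bounds. As in \cite{hn,it}, we reduce to an ordinary differential equation along rays. The function $\tilde r=e^{i\theta}r$ solves
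\begin{equation}\label{rt}
i\partial_t\tilde r+\Delta\tilde r=g(\tilde r)+e^{i\theta}F_0,\qquad F_0=Vr+\gamma\psi+g(\psi+r)-g(\psi)-g(r).
\end{equation}
Since $r$ is bounded and $|a\gamma|\le|\beta b_1|$, we have $\|F_0\|_{L^1\cap L^2}\lesssim\|r\|_\loc$. Define
$$v(t,y)=t^{3/2}e^{i\theta}w(t,ty),\qquad Z(t,y)=t^{3/2}e^{i\theta}(e^{t\Delta}w)(t,ty)=e^{\Delta_y/t}v,$$
where $e^{t\Delta}$ is the heat semigroup. Then
\begin{align}
i\partial_tv-t^{\frac32}g(t^{-\frac32}v)&=t^{\frac32}e^{i\theta}\big[M^{-1}F_0-\Delta w\big](ty),\label{v}\\
i\partial_tZ-t^{\frac32}g(t^{-\frac32}Z)&=t^{\frac32}e^{i\theta}\big[e^{t\Delta}(M^{-1}F_0-(1+i)\Delta w)+e^{t\Delta}g(w)-g(e^{t\Delta}w)\big](ty).\nonumber
\end{align}
On the disc of radius $\rho$ the function $g$ has Lipschitz constant $O(\rho^\alpha)=O(1/t)$. Poincar\'e's inequality for the Gaussian measure gives
$$|e^{t\Delta}g(w)-g(e^{t\Delta}w)|\lesssim t^{-\frac12}\big(e^{t\Delta}|\nabla w|^2\big)^{\frac12}\lesssim t^{-\frac34}\|\nabla\Delta^{-1}\phi_1\|_6+t^{-\frac54}\|\nabla\Delta^{-1}\phi_2\|_2.$$
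With the $L^1\to L^\infty$ and $L^2\to L^\infty$ bounds for the heat semigroup, we arrive at
\begin{equation}\label{ode}
\|i\partial_tZ-t^{\frac32}g(t^{-\frac32}Z)\|_\infty\lesssim t^{\frac34}\|\phi_1\|_2+t^{\frac14}\|\phi_2\|_{\Ls}+\|r\|_\loc.
\end{equation}
By \eqref{new} the right side is $O(\eps't^{-37/36})$. Since $g(z)/z$ is real, the term containing $g$ does not change $|Z|$. With \eqref{init} we get $\|Z\|_\infty\lesssim\eps'$.

Take $k=t^{-1/2}$. The symbol of $(S_k-e^{t\Delta})\Delta^{-1}$ is $O(t(1+t|\xi|^2)^{-2})$, so
$$\|S_kw\|_\infty\le t^{-\frac32}\|Z\|_\infty+Ct^{\frac14}\|\phi_1\|_2+Ct^{-\frac12}\|\phi_2\|_1\lesssim\eps't^{-\frac32}.$$
Also $r-f_1=-(K\vec r)_1$, whence
$$\|S_kM^{-1}(r-f_1)\|_\infty\lesssim t^{-\frac34}\|r\|_\loc\lesssim\eps't^{-\frac32}.$$
Theorem \ref{th:ell}(ii) now gives
$$\|f\|_\loc\lesssim t^{-\frac74}\|h\|_2+\|S_kM^{-1}f_1\|_\infty\lesssim\eps't^{-\frac32}.$$
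By \eqref{new}, $\|\phi_2\|_{\Ls}\lesssim\eps't^{-3/2}$. By \eqref{Lq}, $\|r\|_\infty\lesssim\eps't^{-3/2}$. Lemma \ref{lm} is proved. $\Box$

\medskip
We return to the decomposition on $[t_0,\infty)$. If $a_+=0$ then $\gamma=0$, and otherwise $|\gamma|\le C(a_+)\rho$. In both cases $\theta(t)-\omega t$ converges. For $N=3$, \eqref{rt} gives $\frac d{dt}\|r\|_2\le\|F_0\|_2\lesssim\rho$. So $\|r\|_2\lesssim\eps$ in all dimensions, and \eqref{decay} follows by interpolation.

For (i), write
$$i\partial_t\tilde r+\Delta\tilde r=e^{i\theta}\big(Vr+Dg|_\psi[r]+\gamma\psi+F_2\big).$$
The first three terms are $O(\rho)$ in $H^1$, hence lie in $L^1_tH^1$. By \eqref{F2}, \eqref{mu} and the $H^1$ bound on $u$, we have $\|F_2\|_{W^{1,p}}\lesssim t^{-d}$. This is in $L^l_t$, because $dl>1$ when $\alpha_1>2/N$. By the Strichartz estimates, $e^{-it\Delta}\tilde r$ converges in $H^1$.

For (ii), \eqref{ode} and \eqref{boot} show that $|Z(t)|$ converges uniformly to a bounded function $A$, at the rate $t^{-1/36}$. The function $v$ is bounded in $L^2\cap L^\infty$, and $\|v-Z\|_2\le t\|\Delta w\|_2\lesssim t^{-1/2}$. Therefore
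$$\big\|(|v|^{2/3}-A^{2/3})v\big\|_2\lesssim\|v-Z\|_2^{2/3}\|v\|_6+t^{-1/54}\|v\|_2\lesssim t^{-1/54}.$$
By \eqref{v}, the function $i\partial_tv-\lambda t^{-1}A^{2/3}v$ belongs to $L^1_tL^2$. Hence $e^{i\lambda A^{2/3}\log t}v$ converges in $L^2$ to some $W$, and $|W|=A$. The formula for the free propagator gives
$$\mathcal F[e^{-it\Delta}\tilde r](\xi)=(2i)^{3/2}(e^{i\Delta/t}v)(2\xi),\qquad\|e^{i\Delta/t}v-v\|_2\le t\|\Delta w\|_2\to0.$$
So (ii) holds with $\hat u_+(\xi)=(2i)^{3/2}W(2\xi)$. Undoing the time translation multiplies $\hat u_+$ by a function of modulus one, and changes $\log t$ by $o(1)$. This finishes the proof of Theorem \ref{mt} and Corollary \ref{cor}. $\Box$

\medskip
\textbf{Proof of Theorem \ref{th:mov}} The vectors $\partial_j\psi_*$ and $ix_j\psi_*$ account for $2N$ dimensions of the generalized kernel, and they are odd. So Proposition \ref{pr:cm} applies in the class of radial functions. Section \ref{se:lin} is unchanged, except that $P_0$ has rank $2N+2$ and \eqref{split} acquires the terms $ib_3\cdot x\psi+b_4\cdot\nabla\psi$. For $|\zeta|\le1$, the translate $\psi^\zeta=\psi_a(\cdot-\zeta)$ is again a ground state, and all the linear estimates and Lemma \ref{lm:chain} hold for it uniformly. We mark the associated operators with a superscript $\zeta$. The operators $X$ and $M$ are not translated.

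Given $T$, choose $a$ and a Galilean transformation $\mathcal G$, including a phase and a translation, so that $\mathcal Gu(T)-\psi_a$ is annihilated by the projection $P_0$ of $\psi_*$. The tangent vectors to these $2N+2$ parameters form a basis of the range of $P_0$. So the implicit function theorem provides this choice, continuously in $T$. Write
$$\mathcal Gu=e^{i\theta}(\psi^{\zeta(t)}+r),\qquad\theta(T)=0,\quad\zeta(T)=0,\quad\dot\zeta=2b_3,$$
with $\theta$ given by \eqref{theta} and $b$ computed relative to $\psi^\zeta$. Define $\Mm(T)$ as before. If $\Mm(T)\le\eta$, then $|\dot\zeta|\lesssim\rho$ and $|\zeta|\lesssim\eta$. Three points in the proof of Lemma \ref{lm} change.

First, \eqref{r} and $F_0$ gain the localized term $i\dot\zeta\cdot\nabla\psi^\zeta$, of size $\|r\|_\loc$. Since $L_-(x\psi)=-2\nabla\psi$,
$$\dot b_3=O(\rho^{1+\alpha}),\qquad\dot b_4=\dot\zeta-2b_3+O(\rho^{1+\alpha})=O(\rho^{1+\alpha}).$$
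The motion of the dual vectors only contributes $O(\rho^2)$, so \eqref{b} holds. At time $t_0$ the bound on $r$ forces $a-a_0$, the velocity, and the relative phase and position to be $O(\eta)$. Taylor's formula in these parameters gives \eqref{init} as before.

Second, let $f=P_+^\zeta\vec r$ and $h=P_+^\zeta\Gamma^\zeta f$. The new term in \eqref{r} is annihilated by $P_+^\zeta$. The source $F$ in \eqref{f} gains $i(\partial_tK^\zeta)\vec r$, and \eqref{h} gains in addition
$$i(\partial_tK^\zeta)\Gamma^\zeta f+4it^2P_+^\zeta(\partial_t\Vv^\zeta)f.$$
Here $\partial_tK^\zeta=-\dot\zeta\cdot[\nabla,K^\zeta]$. By Lemma \ref{lm:K} and \eqref{local}, the first term is $O(\rho^2)$ in every $H^2_{m'}$, and the other two are $O(t^2\rho^2)$ in $\Ls$. These are no larger than terms already present.

Third, $f$ and $h$ evolve with $\Hh^{\zeta(t)}$. We apply Theorem \ref{th:str} with the untranslated $\Hh$, moving $(\Vv^\zeta-\Vv)h$ to the source. Both this term and $h-P_+h=(K^\zeta-K)h$ are $O(\eta\|h\|_\loc)$ in $\Ls$. They are absorbed by the left side of Theorem \ref{th:str}. The same holds for $f$.

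The rest of the proof is identical. As $T\to\infty$, the parameters of $\mathcal G$ at time $t_0$ converge along a subsequence, and $\zeta(t)$ has a limit because $\dot\zeta$ is integrable. $\Box$

\section{Linear Estimates}\label{se:lin}
In this section $\Hh$ is the linearization at $\psi_a$, and all constants are uniform for $a$ near $a_0$. By \eqref{harnack}, $\Vv$ and $\nabla\Vv$ decay faster than any power. Put
$$\Omega=\{|z|\ge\omega/4\}\setminus\{z\in\R:|z|\ge\omega\}.$$

\begin{lemma}\label{lm:K}
The resolvent $R(z)$ exists on $\Omega$ and is uniformly bounded there from $\Ls$ to $L^2_{-\sigma}$. The projections $P_0,P_\pm$ are bounded on $L^2$, and \eqref{split} holds. The operators $K=P_+-\Pi$ and $[\nabla,K]$ are bounded
\begin{equation}\label{K}
H^{j-1}_{-m}\to H^j_m,\qquad j=0,1,2,\quad m\ge0.
\end{equation}
\end{lemma}
\textbf{Proof:} After a dilation of $x$ by $(\omega/\omega_0)^{1/2}$, the operator $(\omega_0/\omega)\Hh$ differs from the linearization at $\psi_*$ by a matrix potential that tends to zero in $\la x\ra^{-2\sigma}L^\infty$ as $a\to a_0$. A Neumann series and (H2)(i) give the first assertion. The Riesz projection $P_0$ for the circle $|z|=\omega/2$ is continuous in $a$, so it has rank two. By \eqref{jordan} its range is spanned by the vectors associated with $\xi_1$ and $i\xi_2$. Since $\Hh^*=\sigma_3\Hh\sigma_3$, its coefficients are those in \eqref{split}.

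On the line $z=\omega/2+i\tau$, the free resolvent is a convolution operator, and for every real $m$ and $j=0,1$,
$$\|R_0(z)\|_{L^2_m\to H^j_m}+\|R_0(z)\|_{H^{-j}_m\to L^2_m}\lesssim\la\tau\ra^{\frac j2-1}.$$
Moreover $R-R_0=-R_0(\Vv-\Vv R\Vv)R_0$, and the middle factor is uniformly bounded from $L^2_{-m}$ to $L^2_m$. It follows that
$$P_+=\frac12+\frac1{2\pi}\,{\rm p.v.}\!\int_\R R(\tfrac\omega2+i\tau)\,d\tau=\Pi-\frac1{2\pi}\int_\R R_0(\Vv-\Vv R\Vv)R_0\,d\tau$$
converges strongly, and that \eqref{K} holds for $j=0,1$. When the resolvent is $O(1/|z|)$ on a vertical line and this principal value converges strongly, the formula defines a projection that commutes with the operator and separates the spectrum to the right of the line \cite{lt}. The case $j=2$ follows from the case $j=0$ and the identity
$$\Hh_0K=K\Hh_0+P_+\Vv-\Vv P_+.$$
The same arguments apply to $[\nabla,K]$, using
$$[\nabla,R]=-R_0(1-\Vv R)(\nabla\Vv)(1-R\Vv)R_0.$$
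Finally, the map $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$ fixes $\vec r$ and anticommutes with $\Hh$, so it exchanges $P_+$ and $P_-$. As $P_-+P_0+P_+=1$, we obtain \eqref{split}. $\Box$

\medskip
By \eqref{K}, $P_+$ is bounded on $L^2_{\pm\sigma}$, on $\Sigma$, and on $L^s$ for $\frac{2N}{N+2}\le s\le2$. The next estimate follows the method of Kato \cite{ka} and Rodnianski and Schlag \cite{rs}.

\begin{theorem}\label{th:str}
Let $\gamma(t)$ be real and continuous, and let $h\in C([t_0,t];L^2)$ solve $i\partial_th=(\Hh+\gamma)h+G$. Then, with a constant independent of $t_0$, $t$ and $\gamma$,
$$\|P_+h\|_{L^\infty L^2}+\|P_+h\|_{L^2L^2_{-\sigma}}\lesssim\|h(t_0)\|_2+\|G\|_{Y(t)}.$$
\end{theorem}
\textbf{Proof of Theorem \ref{th:str}} Multiplying $h$ by a phase, we may assume $\gamma=0$. Let $h^0$ solve $i\partial_th^0=\Hh_0h^0+G$ with $h^0(t_0)=h(t_0)$. The Strichartz estimates, including the endpoint \cite{kt}, bound $h^0$ in $L^\infty L^2\cap L^2L^{2N/(N-2)}$ by the right side. In particular they bound it in $L^2L^2_{-\sigma}$. The function $h^1=P_+(h-h^0)$ vanishes at $t_0$ and solves
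$$i\partial_th^1=\Hh h^1+P_+\Vv h^0.$$
The operator $R(z)P_+:\Ls\to L^2_{-\sigma}$ is analytic and uniformly bounded for $\im z>0$. This follows from Lemma \ref{lm:K} on $\Omega$, and from the maximum principle for $|z|\le\omega/4$. The Laplace transform in time and the Paley--Wiener theorem give
$$\|h^1\|_{L^2L^2_{-\sigma}}\lesssim\|\Vv h^0\|_{L^2\Ls}.$$
Thus $h^1$ solves the free equation with the source $\Vv h^1+P_+\Vv h^0$, which is controlled in $L^2\Ls\subset L^2L^{2N/(N+2)}$. A second application of the Strichartz estimates bounds $h^1$ in $L^\infty L^2$. $\Box$

\medskip
It remains to show that $\Gamma$ almost commutes with the linearized flow and that it controls decay.

\begin{theorem}\label{th:ell}
There are $t_1\ge1$ and $k_0>0$ with the following properties. Let $t\ge t_1$, $0<k\le k_0$, $f=P_+f\in\Sigma$ and $h=P_+\Gamma(t)f$. Then, with constants independent of $t$ and $k$:
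\begin{itemize}
\item[(i)] $\|P_+[i\partial_t-\Hh,\Gamma]f\|_{\Ls}\lesssim t\|f\|_\loc$;
\item[(ii)] $\|f\|_\loc\lesssim k^{\nu-2}t^{-2}\|h\|_2+\|S_kM^{-1}f_1\|_q$, where $S_k=k^2(k^2-\Delta)^{-1}$;
\item[(iii)] $\big\|\Delta M^{-1}(f_1+\bar f_2)+\frac1{4t^2}M^{-1}h_1\big\|_{\Ls}\lesssim\|f\|_\loc+t^{-2}\|h\|_2$.
\end{itemize}
\end{theorem}
\textbf{Proof of Theorem \ref{th:ell}} Write
$$\Hh-\omega=-\Delta+B,\qquad B=\Vv+B_0,\qquad B_0=(2\Delta-2\omega)(1-\Pi).$$
Then $\Gamma=J^2+4t^2B$. The operator $B_0$ is not localized, but it only involves second components, and
\begin{equation}\label{second}
(1-\Pi)P_+=(1-\Pi)K,\qquad P_+(1-\Pi)=K(1-\Pi).
\end{equation}

$(i)$ Since $J^2=X-4t^2\Delta$ commutes with $i\partial_t+\Delta$,
$$[i\partial_t-\Hh,\Gamma]=8itB-[B,X].$$
The terms of order $t^2$ cancel. The contribution of $\Vv$ is multiplication by $8it\Vv+4itx\cdot\nabla\Vv$. The contribution of $B_0$ is $1-\Pi$ times a scalar second order differential operator with polynomial coefficients of size $O(t)$. By \eqref{second} it is multiplied by $K$ on both sides. Now \eqref{K} with $j=1$ and $j=0$ gives (i).

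$(ii)$ We have $\Gamma f-h=(1-P_+)Xf=(1-P_+)[X,K]f$. By \eqref{K} this is $O(t\|f\|_\loc)$ in every $L^2_m$. Put $\tilde f=M^{-1}f$. Then
$$\frac1{4t^2}M^{-1}\Gamma f=(\Hh-\omega)\tilde f+M^{-1}[B_0,M]\tilde f.$$
The last term is a first order operator with coefficients $O(\la x\ra^2/t)$, applied to $\tilde f_2$. By \eqref{second} and \eqref{K}, $\|\tilde f_2\|_{H^1_m}\lesssim\|f\|_\loc$ for every $m$. Therefore
\begin{equation}\label{ell}
(\Hh-\omega)\tilde f=\frac1{4t^2}M^{-1}h+e,\qquad\|e\|_{L^2_m}\lesssim t^{-1}\|f\|_\loc.
\end{equation}
Take $z=\omega-k^2\in\Omega$. From \eqref{ell} and $R=R_0-R\Vv R_0$,
$$\tilde f=R(z)e+(1-R(z)\Vv)R_0(z)\Big(\frac1{4t^2}M^{-1}h+k^2\tilde f\Big).$$
The operator $1-R(z)\Vv$ is uniformly bounded on $L^2_{-\sigma}$. The first entry of $R_0(z)$ is $(k^2-\Delta)^{-1}$, which maps $L^2$ to $L^q\subset L^2_{-\sigma}$ with norm $Ck^{\nu-2}$. The second entry is uniformly bounded on $L^2$. Hence
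$$\|f\|_\loc\lesssim k^{\nu-2}t^{-2}\|h\|_2+\|S_k\tilde f_1\|_q+(t^{-1}+k^2)\|f\|_\loc.$$
The last term is absorbed when $t_1$ is large and $k_0$ is small.

$(iii)$ The first component of \eqref{ell} reads
$$\Delta\tilde f_1+\frac1{4t^2}M^{-1}h_1=(\Vv\tilde f)_1-e_1,$$
and the right side is $O(\|f\|_\loc)$ in $\Ls$. The second component reads
$$(\Delta-2\omega)\tilde f_2=\frac1{4t^2}M^{-1}h_2+e_2-(\Vv\tilde f)_2,\qquad h_2=(Kh)_2.$$
It gives $\|\tilde f_2\|_{H^2_m}\lesssim\|f\|_\loc+t^{-2}\|h\|_2$ for every $m$. Since $M^{-1}\bar f_2=M^{-2}\overline{\tilde f_2}$, part (iii) follows. $\Box$

\end{document}
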